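\documentclass[final,a4paper]{siamltex}
\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\Er}{\mathbb{R}}
\newcommand{\calc}{\mathcal{C}}
\newcommand{\calh}{\mathcal{H}}
\newcommand{\calm}{\mathcal{M}}
\newcommand{\ve}{\varepsilon}
\newcommand{\abs}[1]{\lvert#1\rvert}
\renewcommand{\hat}{\widehat}
\renewcommand{\tilde}{\widetilde}

\title{The order of convergence of a numerical scheme for impact problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We estimate the error of the time-stepping scheme of Paoli and Schatzman for a mechanical system with $d$ degrees of freedom, a variable mass matrix, one unilateral constraint and a coefficient of restitution $e$. For analytic data and $e<1$, on any compact interval of existence, the error in $W^{1,1}$ is $O(h^\alpha)$ with $\alpha=\prod_j(1-1/k_j)$, where the $k_j$ are the orders of the grazing contacts of the exact motion. Thus accumulation of impacts, persistent contact and detachment cost nothing, even when they are degenerate: without grazing, the scheme is of order one. The exponent is optimal for every list of orders $k_j$. For $e=1$ we prove the same estimate with an additional factor $1/2$ in $\alpha$ for each phase of contact under pressure, and we show that a ball resting on a table is indeed approximated only to order $1/2$. Analyticity can be replaced by a condition of finite type on the solution. The proof reduces the scheme, without local charts, to a scalar complementarity system, which is then compared with the exact motion phase by phase.
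\end{abstract}

\pagestyle{myheadings}
\thispagestyle{plain}
\markboth{ORDER OF A SCHEME FOR IMPACT}{ORDER OF A SCHEME FOR IMPACT}

\section{Introduction}

The subject of this article is the accuracy of the scheme devised by Paoli and Schatzman \cite{PS} for dynamics with impact. They proved that subsequences of the approximations converge to a solution. We determine the order of convergence.

The framework is that of \cite{PS}. The admissible positions form the set
\[
K=\{u\in\Er^d:\phi(u)\ge0\},
\]
where $\phi$ is of class $C^3$ and $d\phi\neq0$ on $\partial K=\{\phi=0\}$. The mass matrix $M(u)$ is symmetric, positive definite and of class $C^3$. The force $f(t,u,p)$ is locally Lipschitz continuous on $[0,T]\times\Er^d\times\Er^d$, and we write $\hat f(t,u,v)=M(u)^{-1}f(t,u,M(u)v)$. We fix a $C^2$ vector field $N$ on $\Er^d$ such that
\[
N=\frac{M^{-1}\nabla\phi}{\nabla\phi^TM^{-1}\nabla\phi}\quad\text{near }\partial K.
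\]
It is normal to $\partial K$ in the kinetic metric, and $d\phi\,N=1$ near $\partial K$.

Let $e\in[0,1]$. A solution is a Lipschitz continuous function $u:[0,T]\to K$ whose derivative is of bounded variation and which satisfies, with $y=\phi(u)$ and for some measure $\lambda$ on $(0,T)$,
\begin{subequations}\label{problem}
\begin{align}
&\ddot u=\hat f(\cdot,u,\dot u)+N(u)\lambda,\\
&\lambda\ge0,\quad\operatorname{supp}\lambda\subset\{y=0\},\\
&\dot y(t+0)=-e\dot y(t-0)\quad\text{if $y(t)=0$ and $0<t<T$},\\
&u(0)=u_0,\quad\dot u(0+0)=v_0.
\end{align}
\end{subequations}
Velocities are taken continuous from the right. The gap $y$ then satisfies
\begin{equation}\label{gap}
\ddot y=\gamma+\lambda,\qquad\gamma(t)=g(t,u(t),\dot u(t)),
\end{equation}
where $g(t,u,v)=d\phi(u)\hat f(t,u,v)+D^2\phi(u)[v,v]$.

We now recall the scheme. Let $F$ be locally Lipschitz continuous on $[0,T]\times(\Er^d)^3\times[0,h^*]$, with $F(t,u,u,v,0)=\hat f(t,u,v)$. Put $t_m=mh$ and $V^m=(U^{m+1}-U^m)/h$. The starting values satisfy
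\begin{equation}\label{start}
U^0=u_0,\qquad U^1=u_0+hv_0+O(h^2),
\end{equation}
and for $m\ge1$ the point $U^{m+1}$ is determined by
\begin{equation}\label{scheme}
Z^m=P_K(W^m),
\end{equation}
where
\begin{gather*}
Z^m=\frac{U^{m+1}+eU^{m-1}}{1+e},\qquad W^m=\frac{2U^m-(1-e)U^{m-1}+h^2F^m}{1+e},\\
F^m=F\bigl(t_m,U^m,U^{m-1},(V^m+V^{m-1})/2,h\bigr).
\end{gather*}
We denote by $u_h$ the piecewise affine interpolation of the $U^m$. Since we want a rate, we have asked for Lipschitz continuity in $t$ and $h$ and for $O(h^2)$ in \eqref{start}, where \cite{PS} has continuity and $o(h)$.

The map $P_K$ is the projection on $K$ for the Riemannian metric $M$. We use only the following standard facts, recalled in \cite[section 1]{PS}. Near any compact subset of $K$, $P_K$ is well defined and Lipschitz continuous, and it is the identity on $K$. If $W\notin K$, then $Z=P_K(W)$ lies on $\partial K$ and the geodesic from $W$ to $Z$ is normal to $\partial K$, so that
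\begin{equation}\label{proj}
Z-W=\rho N(Z)+O(\rho^2)\quad\text{with $\rho>0$ comparable to $\abs{Z-W}$}.
\end{equation}

The order of convergence depends on the way in which the exact motion meets the boundary. An interval $(a,b)$ is called a \emph{phase} if it is of one of four kinds:
\begin{itemize}
\item a \emph{flight}: $y>0$ on $(a,b)$;
\item a \emph{neutral phase}: $y=\gamma=0$ on $(a,b)$;
\item a \emph{pressure phase}: $y=0$ and $\gamma<0$ on $(a,b)$;
\item a \emph{chattering phase}: $0<e<1$, $\gamma<0$ on $(a,b)$, and the zeros of $y$ in $[a,b)$ form a sequence $a=\tau_0<\tau_1<\cdots$ which tends to $b$, with $\dot y(\tau_n+0)>0$.
\end{itemize}
If $y(t_*)=0$, the left or the right side of $t_*$ is \emph{tangential} when the corresponding limit of $\dot y$ vanishes. If the left side is tangential and $t_*<T$, so is the right side.

\begin{definition}\label{type}
A solution is of finite type if there are times $0=a_0<\dots<a_\ell=T$ such that each $(a_i,a_{i+1})$ is a phase and the following conditions hold.

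{\rm(i)} If $y(a_i)=0$, then either the phases on the tangential sides of $a_i$ are all neutral, or there are $c\neq0$ and an integer $\mu\ge0$, the order at $a_i$, such that
\[
\gamma(t)=(c+o(1))(t-a_i)^\mu\quad\text{as $t\to a_i$ from the tangential sides.}
\]

{\rm(ii)} If $e=1$ and $(a,b)$ is one of the pressure phases, with order $\mu$ at $a$, then $\gamma|_{(a,b)}$ extends to a $C^1$ function on $[a,b]$ and $\dot\gamma/\gamma\le\mu/(t-a)+C$ on $(a,b)$.
\end{definition}

We shall prove that when $\phi$, $M$ and $f$ are analytic, every solution is of finite type.

A \emph{grazing time} is a time $t_*\in(0,T)$ which separates two flights and at which $y(t_*)=\dot y(t_*\pm0)=0$. Near such a time $y$ is equivalent to a multiple of $(t-t_*)^k$, where $k=\mu+2$ is even; we call $k$ the order of the grazing. Let $k_1,\dots,k_J$ be the orders of all the grazing times. Let $P$ be the number of pressure phases if $e=1$, and let $P=0$ if $e<1$. Our main result, Theorem~\ref{main}, is that every solution of finite type satisfies
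\begin{equation}\label{rate}
\max_{[0,T]}\abs{u_h-u}+\int_0^T\abs{\dot u_h-\dot u}\,dt\le Ch^\alpha,\qquad\alpha=2^{-P}\prod_{j=1}^J\Bigl(1-\frac1{k_j}\Bigr).
\end{equation}

For $e<1$ this settles the question of the order for analytic data. The scheme is of order one in the absence of grazing, and the exponent is attained for every list $k_1,\dots,k_J$. In particular, no positive order is valid for all analytic problems. For $e=1$ the exponent is optimal when $P=0$, and also when $P=1$ and $J=0$. We do not determine the best exponent in the remaining elastic cases.

The article is organized as follows. Section~\ref{sec:scalar} introduces a scalar scheme and its basic estimates. In section~\ref{sec:reduction} we construct the discrete solution and show that its error is controlled by that of the scalar scheme. The key is to measure the gap at $Z^m$ rather than at $U^m$: the constraint then becomes an exact complementarity condition, and the geometry contributes only a perturbation of the force which is $O(h)$ in $L^1$. Sections~\ref{sec:flight}, \ref{sec:pressure} and~\ref{sec:chatter} carry the error across each kind of phase. The most delicate case is an accumulation of impacts at the very time when the force changes sign; stability comes there from the convexity of $s\mapsto s^{-\mu}$. Section~\ref{sec:analytic}, on analytic data, does not involve the scheme. The global estimate is assembled in section~\ref{sec:global}, and section~\ref{sec:optimal} contains the lower bounds.

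Let us place these results in the literature. The convergence theorem of \cite{PS} was extended to several constraints, under conditions on their angles, by Paoli \cite{Paoli}. For schemes written in terms of velocities, convergence is proved in \cite{MM,DMP}, among others. These proofs rely on compactness and give no rate. Janin and Lamarque \cite{JL} studied the consistency of methods which locate the impacts, and compared them numerically with a scheme which does not. Acary \cite{Acary} gave local error estimates for Moreau's scheme. Order one is commonly observed on the bouncing ball; see \cite{GAAM} for recent experiments with velocity schemes. The error estimates available for maximal monotone inclusions \cite{BS} do not apply to \eqref{problem}, which may have several solutions even for $C^\infty$ data \cite{S78}. We know of no earlier global error estimate for \eqref{scheme} in the presence of impacts.

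Several ingredients have a history. Uniqueness for analytic data is due to Schatzman \cite{S98} in one dimension and to Ballard \cite{Ballard} in general. The weighted energy of sections~\ref{sec:pressure} and~\ref{sec:analytic} comes from that circle of ideas, and the description of the motion to the right of a given time is contained in \cite{Ballard}. The square root singularity of the flow at an ordinary grazing was analyzed by Nordmark \cite{Nordmark}, and the dynamics of chattering by Budd and Dux \cite{BD} and by Nordmark and Piiroinen \cite{NP}. Part (ii) of Lemma~\ref{basic} is a variant of the one-dimensional velocity estimate of \cite{PS}.

We write $A\lesssim B$ or $A=O(B)$ when $\abs A\le CB$ for all small enough $h$, with $C$ independent of $h$ and of the running time or index. The notation $A\asymp B$ means that $A\lesssim B$ and $B\lesssim A$.

\section{The scalar scheme}\label{sec:scalar}

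Fix a solution $u$, and let $y$ and $\gamma$ be as in \eqref{gap}. We consider real sequences, depending on $h$, which satisfy
\begin{align}
&\eta^m=\eta^{m-1}+hg^m+(1+e)\beta^m,&&m\ge1,\label{s1}\\
&z^m=z^{m-1}+h\bigl(\eta^m-e\beta^m-e\beta^{m-1}\bigr),&&m\ge2,\label{s2}\\
&z^m\ge0,\quad\beta^m\ge0,\quad z^m\beta^m=0,&&m\ge1.\label{s3}
\end{align}
They represent a gap $z^m$, a normal velocity $\eta^m$, a force $g^m$ and an impulse $\beta^m$. Put $z^0=z^1$ and $g^0=0$. Let $z_h$, $\eta_h$, $g_h$ be the step functions equal to $z^m$, $\eta^m$, $g^m$ on $[t_m,t_{m+1})$, and define
\[
I(t)=\int_0^t\abs{\eta_h-\dot y}\,ds,\qquad D(t)=\int_0^t\abs{g_h-\gamma}\,ds.
\]
We assume that for some $L$ independent of $h$,
\begin{gather}
\abs{g^m}\le L,\qquad\abs{z^1-y(0)}+\abs{\eta^0-\dot y(0)}+\abs{\eta^1-\dot y(0)}\le Lh,\label{s4}\\
D(t)\le L\bigl(h+I(t)\bigr)\quad\text{for all }t\in[0,T].\label{feedback}
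\end{gather}
An integer $j\ge2$ is called an \emph{impact index} if $\beta^j>0$ and $\beta^{j-1}=0$.

\begin{lemma}\label{basic}
{\rm(i)} Let $m\ge2$. If $\beta^m>0$, then
\begin{equation}\label{reflect}
\eta^m\le-e\bigl(\eta^{m-2}+hg^{m-1}+hg^m\bigr).
\end{equation}
If $\beta^{m-1}>0$, the opposite inequality holds.

{\rm(ii)} For $1\le i\le m$, we have $\abs{\eta^m}\le\max(\abs{\eta^i},\abs{\eta^{i-1}})+\sum_{l=i}^mh\abs{g^l}$.

{\rm(iii)} If $j$ is an impact index, then $\eta^{j+1}$ and $\eta^{j+2}$ are equal to $-e\eta^{j-1}+O(h)$.
\end{lemma}

\begin{proof}
Eliminating $\beta^m+\beta^{m-1}$ from \eqref{s2} by means of \eqref{s1} gives
\[
(1+e)(z^m-z^{m-1})/h=\eta^m+e\bigl(\eta^{m-2}+hg^{m-1}+hg^m\bigr),
\]
and (i) follows from \eqref{s3}.

The lower bound on $\eta^m$ in (ii) holds because the impulses are nonnegative. The upper bound is clear if there is no impulse in $(i,m]$. Otherwise, let $j$ be the last index of this interval with $\beta^j>0$. By (i), $\eta^m\le-e\eta^{j-2}+\sum_{l=j-1}^mh\abs{g^l}$, and we apply the lower bound to $\eta^{j-2}$.

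In (iii), the lower bounds follow from (i) with $m=j+1$ and from \eqref{s1}. For the upper bounds, note that $\eta^{j-2}$, $\eta^{j-1}$ and $\eta^j$ are all at least $\eta^{j-1}-Lh$. Hence $\eta^m\le-e\eta^{j-1}+O(h)$ for each $m\in\{j,j+1,j+2\}$ such that $\beta^m>0$. At the other steps $\eta$ changes by $O(h)$.
\end{proof}

By (ii), $\eta^m$ is bounded for $t_m\le T+1$, and then \eqref{s1} shows that $\sum\beta^m\lesssim1$ in the same range. In particular $I$ is Lipschitz continuous, uniformly in $h$. Summing \eqref{s2}, we get
\begin{equation}\label{position}
\abs{z_h(t)-y(t)}\lesssim h+I(t).
\end{equation}
For $i\ge1$ and $t_i\le t\le T$, relation \eqref{s1} and part (ii) give
\begin{gather}
\eta_h(t)=\eta^i+\int_{t_i}^t\gamma\,ds+(1+e)\sum_{t_i<t_l\le t}\beta^l+O\bigl(h+D(t)\bigr),\label{free}\\
\abs{\eta_h(t)}\le\max(\abs{\eta^i},\abs{\eta^{i-1}})+\int_{t_i}^t\abs\gamma\,ds+D(t)+Lh.\label{speed}
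\end{gather}

In the sequel $\ve$ and $\ve'$ denote powers of $h$ with exponents in $(0,1]$, so that $h\le\ve$. The following property will be passed from one phase to the next.

\begin{definition}
Property $\calh(a;\ve,\ve')$ holds if $I(a)\lesssim\ve$ and if, when $a<T$, there is an index $i\ge1$ such that
\[
\abs{t_i-a}\lesssim\ve,\qquad\abs{\eta^i-\dot y(a+0)}+\abs{\eta^{i-1}-\dot y(a+0)}\lesssim\ve'.
\]
\end{definition}

By \eqref{s4}, $\calh(0;h,h)$ holds.

\section{Existence of $(U^m)$ and reduction to the scalar scheme}\label{sec:reduction}

Let $\calc$ be the closed ball of center $0$ and radius $1+\max\abs u$, and fix $R>\abs{v_0}+1$. In this section the constants and the bound on $h$ may depend on $R$, unless otherwise stated. We run the scheme until the first index $n\ge1$ such that
\begin{equation}\label{stop}
\abs{V^n}>R,\quad\text{or}\quad U^{n+1}\notin\calc,\quad\text{or}\quad t_{n+1}\ge T.
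\end{equation}
It will turn out in section~\ref{sec:global} that for $R$ large only the last event occurs.

\begin{lemma}\label{exist}
There is $C_0\ge1$, independent of $R$, such that for small $h$ and for each $m\le n$, equation \eqref{scheme} has exactly one solution with $\abs{V^m}\le C_0R$.
\end{lemma}

\begin{proof}
Equation \eqref{scheme} is equivalent to
\begin{equation}\label{fixed}
V^m=V^{m-1}+hF^m+\frac{1+e}h\bigl(P_K(W^m)-W^m\bigr).
\end{equation}
The previous velocities are bounded by $R$. When $V^m$ ranges over a fixed ball, $W^m$ is therefore within $2hR+O(h^2)$ of a point of $K$, namely $Z^{m-1}$ if $m\ge2$ and $U^0$ if $m=1$. Since $P_K$ is Lipschitz continuous and fixes this point, the right hand side of \eqref{fixed} is bounded by $C_0R$ for small $h$, with $C_0$ depending only on $\calc$, $\phi$ and $M$. It depends on $V^m$ only through $F^m$, so its Lipschitz constant is $O(h)$. The contraction principle applies.
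\end{proof}

We separate the tangential part of the velocity by setting
\[
\Pi(u)v=v-(d\phi(u)v)N(u),\qquad q=\Pi(u)\dot u,\qquad q^m=\Pi(U^m)V^m.
\]
Let $q_h=q^m$ on $[t_m,t_{m+1})$. Since $\Pi N=0$ near $\partial K$, the reaction disappears from the equation for $q$:
\begin{equation}\label{tangent}
\dot u=q+\dot yN(u),\qquad\dot q=\hat g(t,u,\dot u),
\end{equation}
where $\hat g(t,u,v)=\Pi(u)\hat f(t,u,v)+(D\Pi(u)v)v$ is locally Lipschitz continuous.

\begin{proposition}\label{reduction}
There are sequences which satisfy \eqref{s1}--\eqref{feedback} and are such that
\begin{equation}\label{split}
V^m=q^m+\eta^mN(U^m)+O(h)\quad\text{for }m\le n,
\end{equation}
and, for $t<\min(t_{n+1},T)$,
\begin{equation}\label{control}
\abs{u_h(t)-u(t)}+\abs{q_h(t)-q(t)}+\int_0^t\abs{\dot u_h-\dot u}\,ds\lesssim h+I(t).
\end{equation}
\end{proposition}

\begin{proof}
Let $1\le m\le n$. Put $z^m=\phi(Z^m)$. If $W^m\in K$, put $\beta^m=0$; otherwise put $\beta^m=\rho/h$, with $\rho$ given by \eqref{proj}. Then \eqref{s3} holds, $\beta^m$ is bounded, and \eqref{fixed} reads
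\begin{equation}\label{jump}
V^m-V^{m-1}=hF^m+(1+e)\beta^m\bigl(N(Z^m)+O(h)\bigr).
\end{equation}
Points $U$ and $Z$ with neighboring indices differ by $O(h)$, and $d\phi(Z^m)N(Z^m)=1$ when $\beta^m>0$.

For $m\ge2$, let
\[
\tilde V^m=\frac{Z^m-Z^{m-1}}h=\frac{V^m+eV^{m-2}}{1+e},\qquad\eta^m=\frac{z^m-z^{m-1}}h+e(\beta^m+\beta^{m-1}),
\]
so that \eqref{s2} holds. For $m=0,1$, let $\eta^m=d\phi(U^m)V^m$. By \eqref{jump},
\[
\tilde V^m=V^m-e(\beta^m+\beta^{m-1})N(U^m)+O(h).
\]
Hence $\eta^m=d\phi(U^m)V^m+O(h)$ for all $m\le n$, which is \eqref{split}. Define $g^m$ by \eqref{s1}. The last relation and \eqref{jump} show that $g^m$ is bounded, and summing \eqref{s1} gives
\begin{equation}\label{total}
\sum_{m\le n}\beta^m\lesssim1.
\end{equation}
We have $W^1=u_0+2hv_0/(1+e)+O(h^2)$, and $d\phi(u_0)v_0\ge0$ if $u_0\in\partial K$. Thus $W^1$ is within $O(h^2)$ of $K$, $\beta^1=O(h)$, and \eqref{s4} follows.

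Let $m\ge3$. Taylor's formula at $Z^{m-1}$ yields
\[
\begin{split}
\frac{z^m-2z^{m-1}+z^{m-2}}h&=d\phi(Z^{m-1})(\tilde V^m-\tilde V^{m-1})\\
&\quad+\frac h2\sum_{l=m-1}^mD^2\phi(Z^{m-1})[\tilde V^l,\tilde V^l]+O(h^2),
\end{split}
\]
while \eqref{jump} gives
\[
\begin{split}
\tilde V^m-\tilde V^{m-1}&=h\frac{F^m+eF^{m-2}}{1+e}+\beta^m\bigl(N(Z^m)+O(h)\bigr)\\
&\quad+e\beta^{m-2}\bigl(N(Z^{m-2})+O(h)\bigr).
\end{split}
\]
Put $r^m=h+\beta^m+\beta^{m-1}+\beta^{m-2}$. All the velocities which occur here, including those in $F^m$ and $F^{m-2}$, are equal to $V^m+O(r^m)$. Therefore
\[
\frac{z^m-2z^{m-1}+z^{m-2}}h=hg(t_m,U^m,V^m)+\beta^m+e\beta^{m-2}+O(hr^m).
\]
Adding $e(\beta^m-\beta^{m-2})$ to both sides, we obtain
\begin{equation}\label{gm}
g^m=g(t_m,U^m,V^m)+O(r^m).
\end{equation}
Similarly, \eqref{jump} and $\Pi N=0$ imply, for $1\le m\le n$,
\[
q^m-q^{m-1}=h\hat g(t_m,U^m,V^m)+O(h^2+h\beta^m).
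\]

Let $E=\abs{u_h-u}+\abs{q_h-q}$. Comparing these relations with \eqref{tangent}, and using \eqref{split} and \eqref{total}, we find
\[
\abs{\dot u_h-\dot u}\lesssim h+E+\abs{\eta_h-\dot y},\qquad E(t)\lesssim h+\int_0^t\bigl(E+\abs{\dot u_h-\dot u}\bigr)ds.
\]
Gronwall's lemma gives \eqref{control}. Since $\sum hr^m\lesssim h$, relations \eqref{gm} and \eqref{control} give \eqref{feedback} up to time $\min(t_{n+1},T)$.

It remains to continue the sequences beyond $n$. For $m>n$, take $g^m=\gamma(t_m)$ if $t_m<T$ and $g^m=0$ otherwise. Relations \eqref{s1}--\eqref{s3} are solved by taking for $z^m$ and $h\beta^m$ the positive and negative parts of $z^{m-1}+h(\eta^{m-1}+hg^m-e\beta^{m-1})$. As $\gamma$ is of bounded variation, this continuation increases $D$ by $O(h)$, and \eqref{feedback} holds on $[0,T]$.
\end{proof}

\section{Flights and neutral phases}\label{sec:flight}

In this section and the next two, $u$ is of finite type, the phases are those of Definition~\ref{type}, and the sequences satisfy \eqref{s1}--\eqref{feedback}.

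\begin{lemma}\label{flight}
Let $(a,b)$ be a neutral phase, a flight, or one of the intervals $(\tau_n,\tau_{n+1})$ of a chattering phase. Assume $\calh(a;\ve,\ve)$.

{\rm(i)} If the phase is neutral, or if $y(b)>0$, or if $\dot y(b-0)<0$, then $\calh(b;\ve,\ve)$ holds. If $b<T$, $y(b)=0$ and $\dot y(b-0)<0$, there is moreover an impact index $j$ with $\abs{t_j-b}\lesssim\ve$ and $\eta^{j+2}=\dot y(b+0)+O(\ve)$.

{\rm(ii)} In the remaining case, $\calh(b;\ve,\ve^{(\mu+1)/(\mu+2)})$ holds, where $\mu$ is the order at $b$.
\end{lemma}

\begin{proof}
On $(a,b)$ we have $\ddot y=\gamma$. Let $i$ be the index given by $\calh(a;\ve,\ve)$.

Suppose first that $y(a)=0$. There is $c>a$ such that $\dot y\ge0$ on $(a,c)$. In a neutral phase we take $c=b$. Otherwise we take $c<b$ close to $a$, since either $\dot y(a+0)>0$ or, by Definition~\ref{type}, $\gamma>0$ to the right of $a$. Let us read $\dot y(t_m)$ as $\dot y(a+0)$ when $t_m<a$. For $m\ge i-1$ and $t_m<c$, \eqref{free} gives
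\[
\eta^m\ge\dot y(t_m)-C\bigl(\ve+D(t_m)\bigr)\ge-C\bigl(\ve+D(t_m)\bigr).
\]
Hence, if $j>i$, $t_j<c$ and $\beta^j>0$, \eqref{reflect} implies $\eta^j\le\dot y(t_j)+C(\ve+D(t_j))$. Applying \eqref{free} from the last such $j\le m$, or from $i$ if there is none, we conclude that
\[
\abs{\eta^m-\dot y(t_m)}\lesssim\ve+D(t_m)\lesssim\ve+I(t_m).
\]
Gronwall's lemma gives $\calh(c;\ve,\ve)$. This settles the neutral case. In the other cases we can replace $a$ by $c$, and so assume that $y(a)>0$.

Let $j$ be the first index larger than $i$ with $\beta^j>0$, possibly $j=\infty$. From \eqref{free}, \eqref{feedback}, Gronwall's lemma and \eqref{position}, we have
\begin{equation}\label{beforehit}
\abs{\eta_h-\dot y}+I+\abs{z_h-y}\lesssim\ve\quad\text{on }\bigl[\max(t_i,a),\min(t_j,b)\bigr).
\end{equation}
If $t_j\le b$, then $z^j=0$, and therefore $y(t_j)\lesssim\ve$. This cannot happen if $y(b)>0$, and that case is settled.

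Assume that $y(b)=0$ and $\dot y(b-0)=-w<0$. Then $y(t)\asymp b-t$, so $t_j\ge b-C\ve$ and $I(b)\lesssim\ve$. Let $b<T$. If $t_j>b$, then $z_h(b)\lesssim\ve$, and $\eta_h\le-w/2$ after $b$, either until $t_j$ or for a time independent of $h$. Since $z_h\ge0$, it follows that $t_j\le b+C\ve$. Thus $j$ is an impact index and $\eta^{j-1}=-w+O(\ve)$. Lemma~\ref{basic}(iii) completes the proof of (i).

In case (ii), $y(t)\asymp(b-t)^{\mu+2}$. Put $\sigma=\ve^{1/(\mu+2)}$. If $t_j>b$, we conclude by \eqref{beforehit}. Otherwise $b-t_j\lesssim\sigma$, so that $\eta^{j-1}$ and $\eta^{j-2}$ are $O(\sigma^{\mu+1})$. By \eqref{speed},
\[
\abs{\eta_h}+\abs{\dot y}\lesssim\sigma^{\mu+1}+D(b)\quad\text{on }[t_{j-1},b).
\]
Hence $I(b)\lesssim\ve+\sigma I(b)$. For small $h$ this gives $I(b)\lesssim\ve$, then $D(b)\lesssim\ve$, and (ii) follows.
\end{proof}

\section{Persistent contact}\label{sec:pressure}

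A pressure phase may start with the large velocity error left by Lemma~\ref{flight}(ii). When $e<1$, the discrete rebounds absorb this error quickly enough to leave no trace.

\begin{lemma}\label{pressure}
Let $(a,b)$ be a pressure phase, let $\mu$ be the order at $a$, and assume $\calh(a;\ve,\ve^{(\mu+1)/(\mu+2)})$. Then $\calh(b;\ve,\ve)$ holds if $e<1$, and $\calh(b;\sqrt\ve,\sqrt\ve)$ holds if $e=1$.
\end{lemma}

\begin{proof}
Put $\sigma=\ve^{1/(\mu+2)}$ and $s_m=t_m-a$; note that $h\le\sigma^2$. From the index given by the hypothesis up to time $a+2\sigma$, \eqref{speed} gives $\abs{\eta_h}\lesssim\sigma^{\mu+1}+D(a+2\sigma)$. As at the end of the previous proof, and by \eqref{position}, we get
\begin{equation}\label{layer}
I\lesssim\ve,\qquad z_h\lesssim\ve,\qquad\abs{\eta_h}\lesssim\sigma^{\mu+1}\quad\text{on }[a+\sigma,a+2\sigma].
\end{equation}
Fix $m_0$ such that $\sigma\le s_{m_0-2}<s_{m_0}\le2\sigma$. From now on we consider only times $t_m<b$.

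We choose a number $\nu$ and a function $G\in C^1([a,b])$, positive on $(a,b)$, such that $\abs{\gamma+G}\le\nu G/8$ on $(a,b)$. If $e=1$, take $\nu=0$ and $G=-\gamma$. If $e<1$, take $\nu\in(0,1/4]$ so small that
\[
\theta=e(1+\nu)/(1-\nu)<1,
\]
and take $G$ proportional to $(t-a)^\mu$ near $a$ and to a power of $b-t$ near $b$. This is possible because $\gamma$ is continuous and negative on $(a,b)$, and has an order at both ends. Define
\[
G^m=G(t_m),\quad\rho^m=\bigl(\abs{g^m+G^m}-\nu G^m/8\bigr)^+,\quad\Sigma^m=\bigl((\eta^m)^2+2G^mz^m\bigr)^{1/2}.
\]
On $[t_m,t_{m+1})\cap(a,b)$ we have $\rho^m\le\abs{g_h-\gamma}+Ch$. Hence
\begin{equation}\label{defect}
\sum_{l=m_0}^mh\rho^l\lesssim h+I(t_m).
\end{equation}
By \eqref{layer}, $\Sigma^m\lesssim\sigma^{\mu+1}$ for $m_0-2\le m\le m_0$.

We always have $z^m\le z^{m-1}+h\eta^m$, and therefore
\[
(\Sigma^m)^2\le(\eta^m+hG^m)^2+2G^mz^{m-1}.
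\]
With \eqref{s1} and the triangle inequality, this gives
\begin{equation}\label{energy}
\Sigma^m\le\bigl((\eta^{m-1})^2+2G^mz^{m-1}\bigr)^{1/2}+h\abs{g^m+G^m}\quad\text{if }\beta^m=0.
\end{equation}

\subsection*{First case: $e<1$}
We use the quantity $\Lambda^m=\Sigma^m+\nu\eta^m$, which is modeled on the classical formula for the time that a bouncing ball needs to come to rest. It lies between $(1-\nu)\Sigma^m$ and $(1+\nu)\Sigma^m$. Put $\delta^m=(G^m/G^{m-1}-1)^+$. The choice of $G$ implies
\begin{equation}\label{delta}
\delta^m\lesssim hG^m\sigma^{-\mu-1}\quad\text{for }m>m_0.
\end{equation}
Indeed, $\delta^m\lesssim h/s_m$ near $a$, $\delta^m=0$ near $b$, and in between $\delta^m\lesssim h$ and $G$ is bounded from below. There are three kinds of steps.

(a) Let $\beta^{m-1}=\beta^m=0$. The square root in \eqref{energy} is at most $\Sigma^{m-1}+\delta^m\Lambda^{m-1}$, and $\eta^m\le\eta^{m-1}-hG^m+h\abs{g^m+G^m}$. Hence
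\[
\Lambda^m\le(1+\delta^m)\Lambda^{m-1}-\tfrac34\nu hG^m+2h\rho^m.
\]

(b) Let $\beta^{m-1}=0<\beta^m$. Then $z^m=0$ and $\eta^{m-1}-Lh\le\eta^m\le-e\eta^{m-1}+Ch$. If $\eta^m\ge0$, then $\Lambda^m=(1+\nu)\eta^m\le\theta\Lambda^{m-1}+Ch$. If $\eta^m<0$, then $\Lambda^m=(1-\nu)\abs{\eta^m}\le\Lambda^{m-1}+Lh$. In both cases
\[
\Lambda^m\le\Lambda^{m-1}+Ch.
\]

(c) Let $\beta^{m-1}>0$. Lemma~\ref{basic}(i) gives $\eta^m\ge-e\eta^{m-2}-Ch$. It also gives $\eta^m\le-e\eta^{m-2}+Ch$ if $\beta^m>0$, and $\eta^m\le-e\eta^{m-3}+Ch$ if $\beta^m=0$. Since $z^m\le h\abs{\eta^m}$, we have $\Sigma^m\le\abs{\eta^m}+hG^m$, and so
\[
\Lambda^m\le\theta\max(\Lambda^{m-2},\Lambda^{m-3})+Ch.
\]

For a large constant $C_*$, introduce the barrier
\[
B^m=G^m\bigl(C_*\sigma-\nu s_m/4\bigr)^++Q^m,\qquad Q^m=C_*h+2\sum_{m_0<l\le m}h\rho^l.
\]
For small $h$, the first term of $B^m$ is supported in the region where $G$ is nondecreasing. Therefore
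\begin{equation}\label{barrier}
B^{m-1}\le(1+\delta^m)B^{m-1}\le B^m+\tfrac14\nu hG^m-2h\rho^m+\delta^mQ^{m-1},
\end{equation}
and also $B^{m-1}\le B^m+\nu hG^m/4$. We claim that, as long as $I(t_m)\le\sigma^{\mu+3/2}$,
\begin{equation}\label{claim}
\Lambda^m\le B^m\ \text{ if }\beta^m=0,\qquad\Lambda^m\le B^m+C_1h\ \text{ if }\beta^m>0,
\end{equation}
with $C_1$ independent of $C_*$.

If $C_*$ is large, $\Lambda^m\le B^m$ for $m_0-2\le m\le m_0$. We proceed by induction. By \eqref{defect}, $Q^{m-1}=o(\sigma^{\mu+1})$, so \eqref{delta} gives $\delta^mQ^{m-1}\le\nu hG^m/2$ for small $h$. In case (a), the claim then follows from \eqref{barrier}. In case (b), $\Lambda^m\le B^{m-1}+Ch\le B^m+C_1h$, which fixes $C_1$. In case (c), $\Lambda^m\le\theta B^m+(C+C_1)h$. Since $B^m\ge C_*h$, this is at most $B^m$ if $(1-\theta)C_*\ge C+C_1$. The claim is proved.

It follows from \eqref{claim} and \eqref{defect} that
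\[
\abs{\eta^m}\lesssim\sigma^{\mu+1}\mathbf 1_{\{s_m\le4C_*\sigma/\nu\}}+h+I(t_m).
\]
As $\dot y=0$, Gronwall's lemma gives $I(t_{m+1})\lesssim\sigma^{\mu+2}=\ve$. For small $h$ this is less than $\sigma^{\mu+3/2}$, so the induction continues up to $b$. Thus $I(b)\lesssim\ve$, and $\abs{\eta^m}\lesssim\ve$ near $b$.

\subsection*{Second case: $e=1$}
By Definition~\ref{type}(ii), there is a nondecreasing weight $\omega(t)=(t-a)^\mu\exp(Ct)$ such that $G/\omega$ is nonincreasing and bounded. Put
\[
\omega^m=\omega(t_m),\qquad H^m=\Sigma^m/\sqrt{\omega^m},\qquad\hat H^m=\max\bigl(\sqrt\ve,H^{m_0-1},\dots,H^m\bigr).
\]
Then $\hat H^{m_0}\lesssim\sqrt\ve$. If $\beta^m=0$, \eqref{energy} gives $H^m\le H^{m-1}+h\rho^m/\sqrt{\omega^m}$.

Suppose that $\beta^m>0$ and $\hat H^m>\hat H^{m-1}$. Then $z^m=0$, and Lemma~\ref{basic}(ii) with $i=m-1$ yields
\[
\hat H^m-\hat H^{m-1}\lesssim h(\rho^m+\rho^{m-1})/\sqrt{\omega^m}+h\sqrt{\omega^m}.
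\]
From \eqref{s2} we have $\eta^m\le\beta^m+\beta^{m-1}$ and $\eta^{m+1}\ge0$. Hence
\[
\sqrt{\ve\omega^m}\le\abs{\eta^m}\le Lh+2(\beta^{m-1}+\beta^m+\beta^{m+1}).
\]
The left hand side is at least of order $\sigma^{\mu+1}$, which is much larger than $h$. Since $h\le\ve$, we deduce that $h\sqrt{\omega^m}\lesssim\sqrt\ve\,(\beta^{m-1}+\beta^m+\beta^{m+1})$. The sum of the impulses is bounded, and therefore
\[
\hat H^m\lesssim\sqrt\ve+\sum_{l=m_0}^mh\rho^l/\sqrt{\omega^l}.
\]
By \eqref{defect} and \eqref{layer},
\[
\sum_{l=m_0}^mh\rho^l\lesssim\ve+\sum_{l=m_0}^{m-1}h\sqrt{\omega^l}\,\hat H^l\quad\text{for every }m.
\]
A summation by parts against the nonincreasing weights $1/\sqrt{\omega^l}$ gives
\[
\hat H^m\lesssim\sqrt\ve+\ve\sigma^{-\mu/2}+\sum_{l=m_0}^{m-1}h\hat H^l.
\]
Now $\ve\sigma^{-\mu/2}=\sigma\sqrt\ve$, so Gronwall's lemma gives $\hat H^m\lesssim\sqrt\ve$. Thus $\abs{\eta^m}\lesssim\sqrt\ve$ up to time $b$, which proves the lemma.
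\end{proof}

\section{Accumulation of impacts}\label{sec:chatter}

Let $(a,b)$ be a chattering phase. Since $\dot y$ vanishes somewhere in each $(\tau_n,\tau_{n+1})$, the left side of $b$ is tangential, and
\[
\gamma(t)=-(c+o(1))(b-t)^\mu,\qquad c>0.
\]
We use the notation
\begin{gather*}
d_n=b-\tau_n,\quad\ell_n=\tau_{n+1}-\tau_n,\quad\kappa_n=\ell_n/d_n,\quad G_n=cd_n^\mu,\\
v_n=\dot y(\tau_n+0),\quad w_n=-\dot y(\tau_{n+1}-0),
\end{gather*}
so that $v_{n+1}=ew_n$. The first lemma says that the rebounds are asymptotically self-similar and linearly stable.

\begin{lemma}\label{similar}
The ratio $d_{n+1}/d_n$ tends to a number $r\in(0,1)$, and $v_n\asymp w_n\asymp G_nd_n$. The limits
\[
A=\lim\frac{G_{n+1}\ell_n}{w_n},\qquad B=\lim\frac{G_{n+1}v_n}{G_nw_n}
\]
exist, and the matrix
\[
\calm=\begin{pmatrix}A-B&A\\e(A-B-1)&e(A-1)\end{pmatrix}
\]
has spectral radius less than $1$ if $\mu\ge1$, and equal to $1$ if $\mu=0$.
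\end{lemma}

\begin{proof}
Since $y$ vanishes at $\tau_n$ and $\tau_{n+1}$,
\begin{equation}\label{vw}
v_n=-\int_{\tau_n}^{\tau_{n+1}}\frac{\tau_{n+1}-t}{\ell_n}\gamma\,dt,\qquad w_n=-\int_{\tau_n}^{\tau_{n+1}}\frac{t-\tau_n}{\ell_n}\gamma\,dt.
\end{equation}
Hence $v_n\sim G_nd_n\Phi(\kappa_n)$ and $w_n\sim G_{n+1}d_{n+1}\Psi(\kappa_n)$, where
\begin{gather*}
\Phi(\kappa)=\kappa\int_0^1(1-x)(1-\kappa x)^\mu dx=\int_0^\kappa\Bigl(1-\frac s\kappa\Bigr)(1-s)^\mu ds,\\
\Psi(\kappa)=\frac\kappa{1-\kappa}\int_0^1(1-x)\Bigl(1+\frac{\kappa x}{1-\kappa}\Bigr)^\mu dx.
\end{gather*}
The impact law becomes $\Phi(\kappa_{n+1})=(e+o(1))\Psi(\kappa_n)$. On $(0,1)$ the function $\Phi$ is increasing and $\Phi(\kappa)\asymp\kappa$, while $\Psi/\Phi$ increases strictly from $1$ to $\infty$. Let $\kappa_*$ be the solution of $e\Psi=\Phi$, and let $\delta>0$.

If $\kappa_n\ge\kappa_*+\delta$ for some large enough $n$, then $\Phi(\kappa_n)$ grows geometrically from that index on, which is impossible. If $\kappa_n\le\kappa_*-\delta$ for some large enough $n$, then it decays geometrically. In that case $\sum\kappa_n<\infty$, and $d_n=d_0\prod_{l<n}(1-\kappa_l)$ does not tend to $0$. Therefore $\kappa_n\to\kappa_*$, and the first assertion holds with $r=1-\kappa_*$.

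Put $\psi(x)=(1-\kappa_*x)^\mu$, $v=\int_0^1(1-x)\psi\,dx$ and $w=\int_0^1x\psi\,dx$. By \eqref{vw}, $A=\psi(1)/w$ and $B=Av$. Since $v\le1/2$ and $w\ge\psi(1)/2$, we have $0<B\le1$ and $B<A$. The characteristic polynomial $\chi$ of $\calm$ satisfies
\begin{gather*}
\chi(0)=eB\in(0,1),\qquad\chi(-1)=1-e+A-B+e(A+B)>0,\\
\chi(1)=(1+e)(1-A+B)=(1+e)A\Bigl[\int_0^1\Bigl(\frac{1-x}{\psi(0)}+\frac x{\psi(1)}\Bigr)\psi(x)\,dx-1\Bigr].
\end{gather*}
If $\mu\ge1$, the function $1/\psi$ is strictly convex, so the last integrand exceeds $1$ on $(0,1)$ and $\chi(1)>0$. These three inequalities place both roots in the open unit disk. If $\mu=0$, then $A=2$, $B=1$, and the roots are $1$ and $e$.
\end{proof}

Take $\theta=1$ if $\mu\ge1$, and $\theta\in(1,1/r)$ if $\mu=0$. Fix a norm on $\Er^2$ for which $\calm$ has norm less than $\theta$. We compare an impact index $j$ with the $n$-th exact impact by means of
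\[
X_n(j)=\bigl(G_n(t_j-\tau_n),\ \eta^{j+2}-v_n\bigr),
\]
and we put $\Delta=h+D(b)$. Because $e>0$, Lemma~\ref{basic}(iii) and \eqref{s1} show that at an impact index
\begin{equation}\label{size}
\eta^{j-1},\ \eta^j,\ \eta^{j+1},\ \beta^j,\ \beta^{j+1},\ \beta^{j+2}\quad\text{are }O(\abs{\eta^{j+2}}+h).
\end{equation}
In the rest of this section, the implicit constants are also independent of $n$.

\begin{lemma}\label{bounce}
Let $\delta>0$. For every small enough $\delta'>0$, the following holds for all large enough $n$. Let $j$ be an impact index such that $X=X_n(j)$ satisfies $\abs X+\Delta\le\delta'v_n$. Then the first $j'>j+2$ with $\beta^{j'}>0$ exists and is an impact index, and
\[
\abs{X_{n+1}(j')-\calm X}\le\delta\abs X+C\Delta,\qquad I(t_{j'})-I(t_j)\le Cd_n(\abs X+\Delta).
\]
\end{lemma}

\begin{proof}
Write $X=(\xi,\zeta)$ and $S=\abs X+\Delta$. We denote by $\mathcal R$ any quantity bounded by $o(1)S+C\Delta$, where $o(1)$ tends to $0$ as $n\to\infty$ and $\delta'\to0$. Observe that $\abs{t_j-\tau_n}+h\lesssim S/G_n\lesssim\delta'd_n$, and that $hv_n\lesssim d_n\Delta$. By \eqref{size} and \eqref{speed}, $\abs{\eta_h}\lesssim v_n$ on $[t_j,b]$.

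Continue the $n$-th flight by setting
\[
Y(t)=v_n(t-\tau_n)+\int_{\tau_n}^t(t-s)\gamma(s)\,ds.
\]
This function is concave on $(a,b)$. On $[\tau_n,\tau_{n+1}]$ it is equal to $y$ and comparable to $G_n(t-\tau_n)(\tau_{n+1}-t)$. We have $\int_{\tau_n}^{t_j}\gamma\,ds=-\xi+\mathcal R$ and $Y(t_j)=v_n\xi/G_n+d_n\mathcal R$. Hence \eqref{free} gives, for $t_{j+2}\le t<\min(t_{j'},b)$,
\begin{equation}\label{dv}
\eta_h(t)-\dot Y(t)=\xi+\zeta+\mathcal R.
\end{equation}
By \eqref{s2} and \eqref{size}, $z_h(t)=\int_{t_j}^t\eta_h\,ds+O(hv_n)$. So, in the same range,
\begin{equation}\label{dz}
z_h(t)-Y(t)=-v_n\xi/G_n+(\xi+\zeta)(t-\tau_n)+d_n\mathcal R=O(d_nS).
\end{equation}
Beyond $\tau_{n+1}$ we have $Y(t)\le-w_n(t-\tau_{n+1})$, whereas $z_h\ge0$. Therefore $j'$ exists, and $t_{j'}\le\tau_{n+1}+CS/G_n<b$.

From \eqref{reflect} and \eqref{s1} we get $\eta^{j'-1}+e\eta^{j'-2}\le3Lh$. Since $\eta^{j+1}$ and $\eta^{j+2}$ exceed $v_n/2$, this excludes $j'=j+3$. Thus $j'$ is an impact index and $\eta^{j'-1}\le Ch$. As $z^{j'}=0$, relations \eqref{s1} and \eqref{s2} give $0\le z^{j'-1}\le h(\abs{\eta^{j'-1}}+Lh)\lesssim hv_n$. By \eqref{dz}, $\abs{Y(t_{j'})}\lesssim d_nS$, so $t_{j'}$ lies within $CS/G_n$ of $\tau_n$ or of $\tau_{n+1}$. The first possibility contradicts \eqref{dv}, because $\dot Y\ge v_n/2$ there.

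Write $X_{n+1}(j')=(\xi',\zeta')$. We now know that $\xi'=O(S)$, and hence
\[
Y(t_{j'})=-w_n\xi'/G_{n+1}+d_n\mathcal R,\qquad\dot Y(t_{j'})=-w_n-\xi'+\mathcal R.
\]
Letting $t$ increase to $t_{j'}$ in \eqref{dz} and \eqref{dv}, we obtain
\[
\xi'=-B\xi+A(\xi+\zeta)+\mathcal R,\qquad\eta^{j'-1}=-w_n-\xi'+\xi+\zeta+\mathcal R.
\]
Lemma~\ref{basic}(iii) then gives $\zeta'=e(\xi'-\xi-\zeta)+\mathcal R$. This is the first estimate.

Finally, on $[t_j,t_{j'}]$ we have $\abs{\eta_h-\dot y}\lesssim S$, except on a set of measure $O(S/G_n)$ where both velocities are $O(v_n)$. The second estimate follows.
\end{proof}

\begin{lemma}\label{chatter}
Assume $\calh(a;\ve,\ve)$. Then $\calh(b;\ve,\ve)$ holds if $\mu\ge1$, and $\calh(b;\ve,\sqrt\ve)$ holds if $\mu=0$.
\end{lemma}

\begin{proof}
Choose $\delta$ such that $\theta_1=\lVert\calm\rVert+\delta<\theta$, and a small $\delta'$ as in Lemma~\ref{bounce}. Let $n_0$ be a large integer, independent of $h$; the dependence of the constants on $n_0$ will be displayed. Applying Lemma~\ref{flight} $n_0$ times, we obtain an impact index $j_{n_0}$ such that
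\[
\abs{X_{n_0}(j_{n_0})}+I(t_{j_{n_0}})\le C(n_0)\ve.
\]
Put $\rho=C(n_0)\ve+\Delta$. Choose $C_*\ge1$ such that $C_*(\theta-\theta_1)\ge C$, where $C$ is the constant of Lemma~\ref{bounce}. Let $n_1$ be the first $n\ge n_0$ such that
\[
(C_*+1)\theta^{n-n_0}\rho>\delta'v_n.
\]
By induction, Lemma~\ref{bounce} provides impact indices $j_n$ for $n_0\le n\le n_1$, with
\[
\abs{X_n(j_n)}\le C_*\theta^{n-n_0}\rho,\qquad I(t_{j_{n+1}})-I(t_{j_n})\lesssim d_n\theta^{n-n_0}\rho\quad(n<n_1).
\]
Moreover $\abs{X_{n_1}(j_{n_1})}\lesssim\delta'v_{n_1}$. This follows from Lemma~\ref{bounce} if $n_1>n_0$, and from the smallness of $h$ if $n_1=n_0$. Consequently $0<b-t_{j_{n_1}}\lesssim d_{n_1}$, and \eqref{size} and \eqref{speed} give
\begin{equation}\label{tail}
\abs{\eta_h}+\abs{\dot y}\lesssim v_{n_1}+\Delta\lesssim\theta^{n_1-n_0}\rho\quad\text{on }[t_{j_{n_1}},b).
\end{equation}
We add these estimates and use $\theta r<1$ and \eqref{feedback}. With a new constant $C(n_0)$,
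\[
I(b)\le C(n_0)\ve+C\rho\sum_{n\ge n_0}d_n\theta^{n-n_0}\le C(n_0)\ve+Cd_{n_0}I(b).
\]
Fix $n_0$ so large that $Cd_{n_0}\le1/2$. Then $I(b)\lesssim\ve$ and $\rho\lesssim\ve$.

If $\mu\ge1$, then $\theta=1$ and \eqref{tail} gives the velocity estimate. If $\mu=0$, then $v_n\asymp d_n$, and
\[
v_{n_1}^2\lesssim d_{n_1}\theta^{n_1-n_0}\rho\lesssim\ve.
\]
We conclude by the first inequality of \eqref{tail}.
\end{proof}

\section{Analytic data}\label{sec:analytic}

This section concerns only the continuous problem.

\begin{proposition}\label{analytic}
If $\phi$, $M$ and $f$ are real analytic, every solution of \eqref{problem} on $[0,T]$ is of finite type.
\end{proposition}

\begin{proof}
We show first that every time has a phase on each of its sides, and that condition (i) of Definition~\ref{type} holds there. Only the tangential sides of a zero of $y$ need attention; we translate this zero to $t=0$.

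Let $u_*$ be the local solution of the analytic equation $\ddot u_*=(\hat f-gN)(t,u_*,\dot u_*)$ which has the same position and velocity as $u$ at $0$, on the tangential sides. Then $\phi(u_*)=0$, and $u_*$ satisfies \eqref{tangent} with $\dot y$ replaced by $0$. Put $\gamma_*=g(\cdot,u_*,\dot u_*)$, and let $S(t)$ be the essential supremum of $\abs{\dot y}$ between $0$ and $t$. Gronwall's lemma, applied to \eqref{tangent}, gives
\begin{equation}\label{compare}
\abs{\gamma(t)-\gamma_*(t)}\le CS(t)\quad\text{for almost every small }t.
\end{equation}
Either $\gamma_*(t)=(c+O(t))t^\mu$ with $c\neq0$, or $\gamma_*$ vanishes identically. In the second case, the bounds $\abs t^{\mu+1}$ below are to be read as $0$.

\subsection*{Right side}
Whenever $y(s)=\dot y(s+0)=0$, we have
\begin{equation}\label{forward}
\abs{\dot y(t)}\le\int_s^t\abs\gamma\,dr\quad\text{for }t>s.
\end{equation}
The lower bound on $\dot y$ comes from $\lambda\ge0$. The upper bound follows from the lower one and the impact law, applied at the last zero of $y$ in $[s,t]$.

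With \eqref{compare}, this gives $S(t)\le Ct^{\mu+1}+CtS(t)$, and so $S(t)\le Ct^{\mu+1}$ for small $t$. If $\gamma_*=0$, we have a neutral phase. Otherwise $\gamma(t)=(c+o(1))t^\mu$, and if $c>0$ we have a flight.

Let $c<0$. Choose a nondecreasing weight $\omega=t^\mu\exp(Ct)$ such that $-\gamma_*/\omega$ is nonincreasing near $0$, and put $E=(\dot y^2-2\gamma_*y)/\omega$. In the sense of measures,
\[
d(\dot y^2)=\bigl(\dot y(t+0)+\dot y(t-0)\bigr)(\gamma\,dt+\lambda)\le2\dot y\gamma\,dt,
\]
because the first factor is $(1-e)\dot y(t-0)\le0$ on the support of $\lambda$. Hence
\[
dE\le\frac{2\dot y(\gamma-\gamma_*)}\omega\,dt\le C\Bigl(\sup_{(0,t]}E\Bigr)dt.
\]
Since $E=O(t^{\mu+2})$, Gronwall's lemma gives $E=0$, and we have a pressure phase. By continuation, we obtain the following fact:
\begin{equation}\label{stick}
\text{if $y(s)=\dot y(s+0)=0$ and $\gamma<0$ on $[s,s')$, then $y=0$ on $[s,s']$.}
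\end{equation}

\subsection*{Left side}
If $e=1$, the problem is invariant in form under time reversal, and the previous analysis applies. Let $e<1$.

Assume first that $e>0$, or that $y>0$ to the left of $0$. Since $\lambda\ge0$ and $\dot y(0-0)=0$, we have $\dot y(t\pm0)\le\int_t^0\abs\gamma\,dr$. Let $s$ be the first zero of $y$ in $[t,0]$. Then $\dot y(s-0)$ is equal to $0$ if $s=0$, and to $-\dot y(s+0)/e$ otherwise. It follows that $\abs{\dot y(t-0)}\le C\int_t^0\abs\gamma\,dr$, and as before $S(t)\le C\abs t^{\mu+1}$. Thus we have a neutral phase, or else $\gamma(t)=(c+o(1))t^\mu$.

If $\gamma>0$ to the left of $0$, then $\dot y<0$ there, and we have a flight. Suppose that $\gamma<0$ on $(-\delta,0)$. If $\dot y(s+0)=0$ at some zero $s$ of $y$ in this interval, \eqref{stick} gives a pressure phase. If not, all these zeros are isolated. They accumulate at $0$, since otherwise $y(t)=\int_t^0(r-t)\gamma(r)\,dr$ would be negative near $0$. We then have a chattering phase.

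There remains the case where $e=0$ and $y$ has zeros $s<0$ arbitrarily close to $0$. For such an $s$, \eqref{forward} and \eqref{compare} give $S(s)\le C\abs s^{\mu+1}$, so that $\gamma=\gamma_*+O(\abs s^{\mu+1})$ on $[s,0)$. If $\gamma_*=0$, we have a neutral phase. If $\gamma_*>0$ to the left of $0$, then $\dot y(0-0)\ge\int_s^0\gamma\,dr>0$, which is impossible. If $\gamma_*<0$ there, then $\gamma<0$ on $[s,s/2]$, and $y$ vanishes on this interval by \eqref{stick}. Repeating the argument from $s/2$, $s/4$, and so on, we get a pressure phase, on which $\gamma=\gamma_*$.

\subsection*{Conclusion}
Let $\bar t$ be the supremum of the times $t$ such that $[0,t]$ can be subdivided into finitely many phases. An initial part of a phase can itself be so subdivided. Using the phase to the left of $\bar t$, we see that the supremum is attained. Using the phase to the right, we see that $\bar t=T$.

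On a pressure phase $(a,b)$, $\gamma$ coincides with some $\gamma_*$ near each point of $[a,b]$. Hence $\gamma=-(t-a)^\mu(b-t)^{\mu'}G_0(t)$, with $G_0$ analytic and positive on $[a,b]$. This gives condition (ii).
\end{proof}

\section{Global results}\label{sec:global}

We can now chain the estimates of the preceding sections.

\begin{theorem}\label{main}
Let $u$ be a solution of \eqref{problem} on $[0,T]$, of finite type. Let $k_1,\dots,k_J$ be the orders of its grazing times. Let $P=0$ if $e<1$, and let $P$ be the number of pressure phases if $e=1$. There are constants $R$ and $C$ such that, for all small enough $h$, the scheme \eqref{start}, \eqref{scheme} has exactly one solution on $[0,T]$ with $\abs{V^m}\le R$, and
\[
\max_{[0,T]}\abs{u_h-u}+\int_0^T\abs{\dot u_h-\dot u}\,dt\le Ch^\alpha,\qquad\alpha=2^{-P}\prod_{j=1}^J\Bigl(1-\frac1{k_j}\Bigr).
\]
\end{theorem}

\begin{proof}
Choose
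\[
R>\abs{v_0}+1+\max\abs q+\Bigl(\abs{\dot y(0)}+\int_0^T\abs\gamma\,dt\Bigr)\max_\calc\abs N,
\]
and consider the sequences given by Proposition~\ref{reduction}. Starting from $\calh(0;h,h)$, we apply Lemma~\ref{flight}, \ref{pressure} or~\ref{chatter} to the successive phases. The pair $(\ve,\ve)$ is passed unchanged from the beginning of a phase to its end $b$, except in three situations.

First, a flight may end tangentially with order $\mu$, and then we get $\calh(b;\ve,\ve^{(\mu+1)/(\mu+2)})$. If $b<T$, the right side of $b$ is tangential with the same order, so the next phase is a pressure phase or a flight. For a pressure phase, we have exactly the hypothesis of Lemma~\ref{pressure}. For a flight, $b$ is a grazing time of order $k=\mu+2$, and we continue with $\ve^{1-1/k}$ in place of $\ve$.

Second, a chattering phase may end with order $0$, and then we get $\calh(b;\ve,\sqrt\ve)$. If $b<T$, then $\dot y(b+0)=0$ and $\gamma<0$ to the right of $b$. The next phase is thus a pressure phase with order $0$ at $b$, and Lemma~\ref{pressure} applies.

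Third, if $e=1$, each pressure phase replaces $\ve$ by $\sqrt\ve$.

We conclude that $I(T)\lesssim h^\alpha$, and therefore $D(T)\lesssim h^\alpha$. Let $n$ be the index defined by \eqref{stop}. By \eqref{control}, $U^{n+1}=u(t_n)+o(1)$ and $q^n=q(t_n)+o(1)$. By \eqref{speed} with $i=1$, $\abs{\eta^n}\le\abs{\dot y(0)}+\int_0^T\abs\gamma\,dt+o(1)$. So $U^{n+1}\in\calc$, and \eqref{split} gives $\abs{V^n}\le R$ for small $h$. Hence $t_{n+1}\ge T$, and the error estimate is \eqref{control}. Uniqueness follows from Lemma~\ref{exist}.
\end{proof}

Together with Proposition~\ref{analytic}, this removes every assumption on the motion when the data are analytic.

\begin{corollary}
If $\phi$, $M$ and $f$ are real analytic, \eqref{rate} holds on every compact interval on which \eqref{problem} has a solution. In particular the whole family $(u_h)$ converges, with a positive order. If $e<1$ and there is no grazing time, the error is $O(h)$.
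\end{corollary}

\section{Optimality of the exponent}\label{sec:optimal}

The exponent $1$ cannot be improved, since a step function of mesh $h$ does not in general approximate $\dot u$ in $L^1$ to better than $O(h)$. We show now that the losses due to grazing do occur, and that they multiply.

\begin{theorem}
Let $e\in[0,1]$, and let $k_1,\dots,k_J$ be positive even integers, $J\ge1$. There is a problem with $d=1$ and analytic data whose solution consists of flights separated by grazing times of orders $k_1,\dots,k_J$, and for which the scheme started with $U^1=u_0+hv_0$ satisfies
\[
\max\abs{u_h-u}\asymp h^\alpha,\qquad\alpha=\prod_{j=1}^J(1-1/k_j).
\]
\end{theorem}

\begin{proof}
Take $K=[0,1]$, $\phi(u)=u(1-u)$, $M=1$, and
\[
u=\frac{p_0}{p_0+p_1},\qquad p_0(t)=\prod_{j\text{ odd}}(t-j)^{k_j},\qquad p_1(t)=\prod_{j\text{ even}}(t-j)^{k_j},
\]
where $1\le j\le J$. Let $F=f=\ddot u(t)$. At time $j$, the function $u$ grazes the wall $0$ if $j$ is odd and the wall $1$ if $j$ is even, with order $k_j$. It has no other contact. We work on $[t_0,J+1/2]$, where $t_0\in(1/2,1)$ is such that $\ddot u(t_0)>0$, and we write $t_m=t_0+mh$.

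Put $E^m=U^m-u(t_m)$ and $\delta^m=(E^{m+1}-E^m)/h$. Then
\[
\delta^m-\delta^{m-1}=(1+e)(Z^m-W^m)/h+O(h^3).
\]
The reaction $Z^m-W^m$ can be positive only if $Z^m=0$, and negative only if $Z^m=1$. Define $\ve_0=h$, $\sigma_j=\ve_{j-1}^{1/k_j}$ and $\ve_j=\ve_{j-1}/\sigma_j$. We show by induction that there are indices $m_j$, with $m_0=0$ and $\abs{t_{m_j}-j}\le2h$ for $j\ge1$, such that
\begin{equation}\label{lower}
(-1)^{j+1}\delta^{m_j}\ge c\ve_j,\qquad(-1)^{j+1}E^{m_j}\ge-Ch^2,
\end{equation}
for some $c>0$ which may change from line to line. This holds for $j=0$, because $E^0=0$ and $\delta^0=-h\ddot u(t_0)/2+O(h^2)$.

Assume \eqref{lower} for $j-1$, with $j$ odd; the even case is symmetric. Theorem~\ref{main} on $[t_0,j]$ gives $Z^m=u(t_m)+O(\ve_{j-1})$. Hence the wall $0$ does not react between $t_{m_{j-1}}$ and $j-C\sigma_j$. On this interval $\delta^m\le-c\ve_{j-1}$, and at its end $E^m\le-c\ve_{j-1}$.

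Take $m$ with $\abs{t_m-j}\le h$. Since $Z^m\ge0$, one of $U^{m+1}$ and $U^{m-1}$ is nonnegative; call its index $m_j$. Then $E^{m_j}\ge-Ch^2$. So the mean value of $\delta^m$ between $j-C\sigma_j$ and $t_{m_j}$ is at least $c\ve_{j-1}/\sigma_j=c\ve_j$. The wall $1$ does not react near time $j$, so $\delta^m$ is nondecreasing there, up to $O(h^2)$. This proves \eqref{lower} for $j$.

After $t_{m_J}$ only the last wall can react. Thus $(-1)^{J+1}\delta^m\ge c\ve_J$ until time $J+1/2$, and the final error is at least $c\ve_J=ch^\alpha$. The upper bound is Theorem~\ref{main}.
\end{proof}

With $k_j=2$ for all $j$, the order is exactly $2^{-J}$. The last example shows that the loss in an elastic pressure phase is also real. The scheme gains a little energy at each of its small rebounds.

\begin{proposition}
Let $K=[0,\infty)$, $M=1$, $F=f=-1$, $e=1$ and $u_0=v_0=0$, so that $u=0$. If $U^1=3h^2/4$, then
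\[
\int_0^1\abs{\dot u_h-\dot u}\,dt\asymp h^{1/2}.
\]
\end{proposition}

\begin{proof}
With $U^m=h^2x^m$, the scheme reads $x^{m+1}=-x^{m-1}+(2x^m-1)^+$. The values $x^0,\dots,x^{10}$ are
\[
0,\ \tfrac34,\ \tfrac12,\ -\tfrac34,\ -\tfrac12,\ \tfrac34,\ 1,\ \tfrac14,\ -1,\ -\tfrac14,\ 1.
\]
For $j\ge0$, define
\[
s_j=\frac54+\frac j2,\qquad c_j=\frac{s_j}4-\frac{(-1)^j}{16},\qquad l_0=9,\qquad l_{j+1}=l_j+j+5.
\]
Then $s_j-c_j\ge1$, $c_{j+1}\ge1/2$ and $c_j+c_{j+1}=(j+3)/4$. We claim that
\begin{equation}\label{parabola}
x^{l_j+i}=-c_j+is_j-i(i-1)/2\quad\text{for }0\le i\le j+4.
\end{equation}
Suppose that this holds for $i=0,1$, as it does when $j=0$. The right hand side is concave in $i$. It is equal to $s_j-c_j$ at $i=1$ and to $c_{j+1}$ at $i=j+3$, so it is at least $1/2$ in between. The recurrence is therefore linear in this range, and \eqref{parabola} holds up to $i=j+4$, where the value is $c_{j+1}-s_{j+1}<0$. The next two terms are then $-c_{j+1}$ and $s_{j+1}-c_{j+1}$, which starts the next parabola.

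The $j$-th parabola has height of order $j^2$, and $l_j\asymp j^2$. The number of parabolas completed by time $1$ is thus of order $h^{-1/2}$, and the total variation of $u_h$ on $[0,1]$ is of order $h^2(h^{-1/2})^3=h^{1/2}$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Acary}
{\sc V. Acary}, {\em Higher order event capturing time-stepping schemes for nonsmooth multibody systems with unilateral constraints and impacts}, Appl. Numer. Math., 62 (2012), pp.~1259--1275.

\bibitem{Ballard}
{\sc P. Ballard}, {\em The dynamics of discrete mechanical systems with perfect unilateral constraints}, Arch. Ration. Mech. Anal., 154 (2000), pp.~199--274.

\bibitem{BS}
{\sc J. Bastien and M. Schatzman}, {\em Numerical precision for differential inclusions with uniqueness}, M2AN Math. Model. Numer. Anal., 36 (2002), pp.~427--460.

\bibitem{BD}
{\sc C. Budd and F. Dux}, {\em Chattering and related behaviour in impact oscillators}, Philos. Trans. Roy. Soc. London Ser. A, 347 (1994), pp.~365--389.

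\bibitem{DMP}
{\sc R. Dzonou, M. D. P. Monteiro Marques, and L. Paoli}, {\em A convergence result for a vibro-impact problem with a general inertia operator}, Nonlinear Dynam., 58 (2009), pp.~361--384.

\bibitem{GAAM}
{\sc T. Ghesqui\`ere-Di\'erickx, G. Anciaux, V. Acary, and J.-F. Molinari}, {\em The semi-explicit nonsmooth Newmark time integrator for robust unilateral contact in dynamic fragmentation simulations}, arXiv:2606.01355, 2026.

\bibitem{JL}
{\sc O. Janin and C.-H. Lamarque}, {\em Comparison of several numerical methods for mechanical systems with impacts}, Internat. J. Numer. Methods Engrg., 51 (2001), pp.~1101--1132.

\bibitem{MM}
{\sc M. D. P. Monteiro Marques}, {\em Differential Inclusions in Nonsmooth Mechanical Problems: Shocks and Dry Friction}, Birkh\"auser, Basel, 1993.

\bibitem{Nordmark}
{\sc A. B. Nordmark}, {\em Non-periodic motion caused by grazing incidence in an impact oscillator}, J. Sound Vibration, 145 (1991), pp.~279--297.

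\bibitem{NP}
{\sc A. B. Nordmark and P. T. Piiroinen}, {\em Simulation and stability analysis of impacting systems with complete chattering}, Nonlinear Dynam., 58 (2009), pp.~85--106.

\bibitem{Paoli}
{\sc L. Paoli}, {\em Time-stepping approximation of rigid-body dynamics with perfect unilateral constraints, I and II}, Arch. Ration. Mech. Anal., 198 (2010), pp.~457--503 and 505--568.

\bibitem{PS}
{\sc L. Paoli and M. Schatzman}, {\em A numerical scheme for impact problems}, arXiv:math/9910013, 1999; published in two parts in SIAM J. Numer. Anal., 40 (2002), pp.~702--733 and 734--768. Section numbers refer to the arXiv version.

\bibitem{S78}
{\sc M. Schatzman}, {\em A class of nonlinear differential equations of second order in time}, Nonlinear Anal., 2 (1978), pp.~355--373.

\bibitem{S98}
{\sc M. Schatzman}, {\em Uniqueness and continuous dependence on data for one-dimensional impact problems}, Math. Comput. Modelling, 28 (1998), pp.~1--18.

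\end{thebibliography}

\end{document}
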